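# Spare particles: a short proof of the convergence of U-statistics for Feynman–Kac particle systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Moral, Patras and Rubenthaler proved Gaussian and Wiener chaos limit theorems for U-statistics of continuous-time Feynman–Kac particle systems. They deduced them from an expansion of the particle distributions to all orders in $1/N$. We derive the limit theorems and the expansion, independently of each other, from one elementary identity. The idea is to weight a function of $q$ particles by a power of the estimated normalizing constant that may exceed $q$, and to attach the extra factors to particles that the function ignores. We also obtain the limit law for every bounded degenerate kernel.

## 1. The theorems

Let $X$ be a time-inhomogeneous Markov process on a measurable space $E$, with initial law $\eta_0$, progressively measurable paths and jointly measurable transition kernels $P_{s,u}$. Let $0\le V_s(x)\le v$ be a measurable potential. Put
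$$
Q_{s,u}f(x)=\mathbb E\Big[f(X_u)\,e^{-\int_s^uV_r(X_r)\,dr}\,\Big|\,X_s=x\Big],\qquad
\gamma_u=\eta_0Q_{0,u},\qquad \eta_u=\gamma_u/\gamma_u(1).
$$
All test functions are bounded and measurable. We write $\|\cdot\|$ for the supremum norm or the total variation norm, $[n]=\{1,\dots,n\}$, and $(N)_q=N(N-1)\cdots(N-q+1)$.

The particle system $\xi_s=(\xi^1_s,\dots,\xi^N_s)$ starts from $\eta_0^{\otimes N}$. The particles move as independent copies of $X$, and particle $i$ jumps at rate $V_s(\xi^i_s)$ onto a uniformly chosen particle, possibly itself. The jump operator is therefore
$$
J_s=\frac1N\sum_{i,j\le N}B^{ij}_s,\qquad
B^{ij}_sH(x)=V_s(x_i)\big(H(x^{i\leftarrow j})-H(x)\big),
$$
where $x^{i\leftarrow j}$ is $x$ with $x_i$ replaced by $x_j$. Let $\eta^N_s=N^{-1}\sum_i\delta_{\xi^i_s}$.

Fix $t$, and abbreviate $\eta=\eta_t$, $\eta^N=\eta^N_t$ and $\xi^i=\xi^i_t$. For $a\in[N]^q$ put $\xi^a=(\xi^{a_1},\dots,\xi^{a_q})$. For $N\ge q$, the U-statistic with kernel $F:E^q\to\mathbb R$ is
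$$
U_N(F)=\frac1{(N)_q}\sum_{a_1,\dots,a_q\text{ distinct}}F(\xi^a).
$$
It is unchanged when $F$ is symmetrized. A function is *centered* in a variable if integrating that variable against $\eta$ gives identically zero. It is *degenerate* if it is centered in every variable.

Define a symmetric signed measure on $E^2$ by
$$
W=\gamma_t(1)^{-2}\int_0^t\gamma_s^{\otimes2}\,(B_s^{12}+B_s^{21})\,Q_{s,t}^{\otimes2}\,ds .
$$
For centered $f,g$ put $K(f,g)=\eta(fg)+W(f\otimes g)$. Since $\gamma_sQ_{s,t}f=\gamma_sQ_{s,t}g=0$,
$$
K(f,g)=\eta(fg)+\frac{2}{\gamma_t(1)^2}\int_0^t\gamma_s(V_s)\,\gamma_s(Q_{s,t}f\cdot Q_{s,t}g)\,ds .
$$
Let $G$ be the centered Gaussian field with covariance $K$.

A *matching* $M$ of $[n]$ is a set of disjoint unordered pairs. It is *perfect* if it uses every element. We write $W^M$ for the product measure on $E^n$ with a factor $W$ on each pair of $M$ and a factor $\eta$ on each remaining coordinate.

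**Theorem 1 (convergence of U-statistics).**

**(a)** If $F$ is degenerate on $E^q$ and $p\ge2$ is even, then $\mathbb E|U_N(F)|^p\le C\|F\|^pN^{-pq/2}$, with $C=C(p,q,vt)$.

**(b)** Jointly for finitely many centered $f$, we have $\sqrt N\,\eta^N(f)\Rightarrow G(f)$.

**(c)** Let $F$ be symmetric on $E^q$, $\theta=\eta^{\otimes q}(F)$ and $h(x)=\eta^{\otimes(q-1)}(F(x,\cdot))-\theta$. Then
$$
\sqrt N\,(U_N(F)-\theta)\Rightarrow\mathcal N\big(0,q^2K(h,h)\big).
$$

**(d)** If $f_1,\dots,f_q$ are centered, then
$$
N^{q/2}U_N(f_1\otimes\dots\otimes f_q)\Rightarrow
\sum_{M}(-1)^{|M|}\prod_{\{i,j\}\in M}\eta(f_if_j)\prod_{k\text{ unmatched}}G(f_k),\tag{1}
$$
where $M$ runs over all matchings of $[q]$. The convergence is joint for finitely many such kernels.

**Theorem 2 (expansion and Wick formula).** For each $q$ there are finite signed measures $p_0,p_1,\dots$ on $E^q$, independent of $N$, such that for every $m\ge1$
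$$
\Big\|\mathrm{Law}(\xi^1,\dots,\xi^q)-\sum_{r<m}N^{-r}p_r\Big\|\le C(m,q,vt)\,N^{-m}.
$$
If $F$ is degenerate, then $p_r(F)=0$ for $r<q/2$. If moreover $q$ is even, then $p_{q/2}(F)=\sum_MW^M(F)$, summed over the perfect matchings of $[q]$.

## 2. Earlier work and what is new

Theorem 1, with $p=2$ in (a), and Theorem 2 are due to Del Moral, Patras and Rubenthaler [1]. The correspondence with the arXiv version is as follows.

| Here | In [1] |
|---|---|
| Theorem 1(a), $p=2$ | Lemma 3.3 |
| Theorem 1(b) | Theorem 2.1 |
| Theorem 1(c) | Theorem 3.1, Corollary 3.2 |
| Theorem 1(d) | Theorem 3.4, Corollary 3.5 |
| Theorem 2 | Theorem 1.6, Corollary 1.8 |

The variance printed in Corollary 3.2 of [1] needs correction, since it is nonzero for $F\equiv1$. The variance in (c) is the one that Theorems 2.1 and 3.1 of [1] give.

The proof in [1] follows the discrete-time work [2]. It first expands the unnormalized particle measures. Its longest step is the passage to normalized measures. That step uses measures indexed by several times, a second auxiliary particle system with random lifetimes and extra interactions called "parasites", and two remainder estimates. The limit theorems all rest on it.

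Other methods are known for related models.

- Rubenthaler [3] proves the analogues of (b) and (c) for Bird and Nanbu systems, by coupling backward interaction graphs with branching processes.
- Paul, Pulvirenti and Simonella [4] bound correlation errors of order $q$ by $O(N^{-q/2})$, and Paul and Pulvirenti [5] expand the marginals to all orders. They analyse a hierarchy in which level $q$ is coupled to levels $q+1$, $q-1$ and $q-2$.
- Martingale central limit theorems give the linear statement (b) for close variants of the model [6, 7].

The papers [3, 4, 5] allow more general interactions. Our argument uses the Feynman–Kac structure.

**What is new.** The main contribution is a proof that removes the normalization machinery of [1]. The unnormalized $n$-particle measure is applied to functions that ignore some of the $n$ particles. These *spare particles* have two uses.

1. They let all terms in a moment of a U-statistic carry the same weight. One count of exponents then gives both (a) and (b), without Theorem 2.
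2. They express powers of the normalization error through measures at the single time $t$. Theorem 2 then follows from Taylor's formula for $x^{-q}$, with explicit coefficients.

The proof uses no auxiliary particle system, coupling, hierarchy estimate or martingale limit theorem. It also gives (a) for every even $p$ and extends (d) to all bounded degenerate kernels (Section 6). Neither extension is in [1].

**What is borrowed.** The closed equation in Lemma 3, and the observation that a non-interacting particle factors out, come from [1]. Both are proved here, the first by a single exchange of two particles. The centered products in Lemma 4 are weighted versions of the correlation errors, or $v$-functions, used in [4]. The passage from (a) and (b) to (c) and (d) follows the classical arguments of [8, 9, 10], as it does in [1], and is written out in full.

## 3. The covering identity

Put
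$$
Z_u=\exp\Big(-\int_0^u\eta^N_s(V_s)\,ds\Big),\qquad \Gamma=\frac{Z_t}{\gamma_t(1)} .
$$
These weights are invariant under relabelling of the particles, and
$$
e^{-vt}\le\Gamma\le e^{vt}.\tag{2}
$$
Fix $n\le N$. Let $\mu_u(H)=\mathbb E[Z_u^n\,H(\xi_u^1,\dots,\xi_u^n)]$ and $B_s=\sum_{i,j\le n}B^{ij}_s$. Note that $B_s^{ii}=0$.

**Lemma 3.** For every $u\ge0$,
$$
\mu_u=\gamma_u^{\otimes n}+\frac1N\int_0^u\mu_s\,B_s\,Q_{s,u}^{\otimes n}\,ds.\tag{3}
$$

*Proof.* Regard $H_s=Q_{s,u}^{\otimes n}H$ as a function on $E^N$, and write $V^i=V_s(x_i)$. Duhamel's formula, justified below, gives
$$
\mu_u(H)-\gamma_u^{\otimes n}(H)=\int_0^u\mathbb E\big[Z_s^n\,(A_sH_s)(\xi_s)\big]\,ds,
\qquad A_s=\sum_{i\le n}V^i+J_s-\frac nN\sum_{j\le N}V^j.\tag{4}
$$
Since $H_s$ depends only on $x_1,\dots,x_n$,
$$
NA_sH_s=\sum_{i\le n}\sum_{j\le N}(B^{ij}_s+V^i-V^j)H_s
=B_sH_s+\sum_{i\le n<j}\big(V^iH_s(x^{i\leftarrow j})-V^jH_s(x)\big).
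$$
Each term of the last sum changes sign when $x_i$ and $x_j$ are exchanged. By exchangeability it contributes zero to (4). ∎

*Justification of (4).* No smoothness is needed. For bounded families of kernels, call $R'$ a perturbation of $R$ by $A$ if
$$
R'_{s,u}=R_{s,u}+\int_s^uR'_{s,r}A_rR_{r,u}\,dr,\qquad\text{written } R'=R+R'AR .
$$
Successive perturbations add. Indeed, if also $R''=R'+R''A'R'$, then Fubini's theorem gives
$$
R''=R+R''A'R+(R'+R''A'R')AR=R+R''(A+A')R .
$$
Start from $Q^{\otimes n}\otimes P^{\otimes(N-n)}$. Remove the killing, then add the jumps, then insert the weight $(Z_u/Z_s)^n$. These are perturbations by the three terms of $A_s$. For the jumps this is the forward Kolmogorov equation. For the other two steps it follows from the Markov property and the identities
$$
1-e^{-\int_s^ua}=\int_s^ua_r\,e^{-\int_r^ua}\,dr=\int_s^ue^{-\int_s^ra}\,a_r\,dr .
$$
Integrating the combined perturbation formula against $\eta_0^{\otimes N}$ gives (4).

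We now iterate (3). A *word* on $[n]$ is a finite sequence $\alpha=(\alpha_1,\dots,\alpha_r)$ of ordered pairs of distinct elements of $[n]$. Its length is $|\alpha|=r$. It *covers* $S\subset[n]$ if every element of $S$ occurs in one of its pairs, which forces $|\alpha|\ge|S|/2$. Define signed measures on $E^n$, independent of $N$, by $w_\emptyset=\eta^{\otimes n}$ and
$$
w_\alpha=\gamma_t(1)^{-n}\int_{0<s_1<\dots<s_r<t}
\gamma_{s_1}^{\otimes n}B^{\alpha_1}_{s_1}Q^{\otimes n}_{s_1,s_2}\cdots B^{\alpha_r}_{s_r}Q^{\otimes n}_{s_r,t}\,ds_1\cdots ds_r .
$$
They have three properties.

**(i)** We have $\|w_\alpha\|\le e^{nvt}(2vt)^r/r!$, because $\|B^{ij}_sH\|\le2v\|H\|$ and $Q_{s,u}$ is a contraction. There are at most $n^{2r}$ words of length $r$, so
$$
\sum_\alpha\|w_\alpha\|\le c_n:=e^{(n+2n^2)vt}.
$$

**(ii)** If $i$ does not occur in $\alpha$, then $w_\alpha$ is the product of $\eta$ in coordinate $i$ with the measure of the same word on $[n]\setminus\{i\}$. This holds because coordinate $i$ sees only $\gamma_{s_1}Q_{s_1,s_2}\cdots Q_{s_r,t}=\gamma_t$.

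**(iii)** Let $M$ be a matching with $r$ pairs. The sum of $w_\alpha$ over the $2^rr!$ words that list these pairs once each, in any order and orientation, is $W^M$. Indeed, the integrand factorizes over disjoint pairs, and the $r!$ simplices tile $[0,t]^r$.

**Lemma 4 (covering identity).** For $n\le N$ and $S\subset[n]$,
$$
\mathbb E\bigotimes_{i=1}^n\big(\Gamma\delta_{\xi^i}-\mathbf 1_{i\in S}\,\eta\big)
=\sum_{\alpha\text{ covers }S}N^{-|\alpha|}\,w_\alpha.\tag{5}
$$

*Proof.* For $S=\emptyset$, iterate (3) and divide by $\gamma_t(1)^n$. Since $\|\mu_s\|\le1$, the remainder after $r$ iterations has norm at most $(2n^2vt)^r/r!$, which tends to zero.

For general $S$, expand the tensor product according to the set $S'\subset S$ of coordinates that take $-\eta$. By the first case, exchangeability and (ii), the term indexed by $S'$ is $(-1)^{|S'|}\sum N^{-|\alpha|}w_\alpha$, summed over the words that avoid $S'$. For a fixed $\alpha$, the sum of $(-1)^{|S'|}$ over the sets $S'\subset S$ that it avoids is $1$ if $\alpha$ covers $S$, and $0$ otherwise. ∎

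Apply (5) to the constant function $1$, with $n=2m$ and $S=[n]$. By (i),
$$
\mathbb E(\Gamma-1)^{2m}\le c_{2m}N^{-m}\qquad(N\ge2m).\tag{6}
$$

## 4. Proof of Theorem 1

### One moment computation

Let $H$ be degenerate on $E^n$, with $n\le N$. Each $a\in[N]^n$ defines a partition $\pi(a)$ of $[n]$, in which $i$ and $j$ share a block when $a_i=a_j$. For a partition $\pi$ put
$$
m_N(\pi,H)=N^{-n/2}\sum_{a:\,\pi(a)=\pi}\mathbb E\big[\Gamma^nH(\xi^a)\big].
$$
Let $H_\pi(x)=H(x_{b(1)},\dots,x_{b(n)})$, where $b(i)$ is the least element of the block of $i$. We still regard $H_\pi$ as a function of $n$ variables. The variables it ignores are the spare particles.

Let $|\pi|$ be the number of blocks and $S$ the set of singletons of $\pi$. By exchangeability, each of the $(N)_{|\pi|}$ expectations above equals $\mathbb E[\Gamma^nH_\pi(\xi^1,\dots,\xi^n)]$. The function $H_\pi$ is centered in each variable of $S$, so this is the left side of (5) applied to $H_\pi$. Hence
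$$
m_N(\pi,H)=\frac{(N)_{|\pi|}}{N^{|\pi|}}\sum_{\alpha\text{ covers }S}N^{\,|\pi|-n/2-|\alpha|}\;w_\alpha(H_\pi).
$$
All the exponents are nonpositive, because
$$
|\pi|-\frac n2\le\frac{|S|}2\le|\alpha| .
$$
The first inequality holds because there are at most $(n-|S|)/2$ non-singleton blocks. It is an equality exactly when all blocks have size at most two. The second is an equality exactly when $\alpha$ lists a perfect matching of $S$. By (i), (iii) and dominated convergence,
$$
|m_N(\pi,H)|\le c_n\|H\|,\tag{7}
$$
$$
\lim_{N\to\infty}m_N(\pi,H)=
\begin{cases}
\displaystyle\sum_{M\text{ perfect matching of }S}W^M(H_\pi)&\text{if all blocks have size}\le2,\\[2mm]
0&\text{otherwise.}
\end{cases}\tag{8}
$$

It is convenient to work with
$$
T_N(F)=N^{-q/2}\sum_{a_1,\dots,a_q\text{ distinct}}F(\xi^a)=\frac{(N)_q}{N^q}\,N^{q/2}U_N(F).
$$
The factor $(N)_q/N^q$ is at least $q!/q^q$ and tends to $1$.

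### Proof of (a)

Put $n=pq$. For $N<n$ the bound $|U_N(F)|\le\|F\|$ suffices. For $N\ge n$, expanding the power gives
$$
\mathbb E\big[\Gamma^nT_N(F)^p\big]=\sum_\pi m_N(\pi,F^{\otimes p}),\tag{9}
$$
summed over the partitions in which no block contains two variables of the same factor $F$. By (7) this is at most $C\|F\|^p$. Since $T_N(F)^p\ge0$ and $\Gamma^n\ge e^{-nvt}$, (a) follows.

### Proof of (b)

For centered $f$,
$$
\mathbb E\big[(\Gamma\sqrt N\,\eta^N(f))^n\big]=\sum_{\text{all }\pi}m_N(\pi,f^{\otimes n}).
$$
A couple $(\pi,M)$ contributing to (8) is the same as a perfect matching of $[n]$ in which each pair is assigned either to $\pi$ or to $M$. A pair assigned to $\pi$ contributes a factor $\eta(f^2)$, and a pair assigned to $M$ contributes $W(f\otimes f)$. The limit is therefore $0$ for odd $n$, and
$$
(n-1)!!\,\big(\eta(f^2)+W(f\otimes f)\big)^{n/2}
$$
for even $n$. These are the moments of $G(f)$, so the method of moments gives $\Gamma\sqrt N\eta^N(f)\Rightarrow G(f)$. By (6), $\Gamma\to1$ in probability, and Slutsky's lemma removes it. Joint convergence follows by taking linear combinations.

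### Proof of (c)

Write $\delta_{x_i}=\eta+(\delta_{x_i}-\eta)$ in each variable of $F$ and expand. This gives Hoeffding's decomposition
$$
U_N(F)=\theta+q\,\eta^N(h)+\sum_{j=2}^q\binom qjU_N(h_j),
$$
where
$$
h_j(x_1,\dots,x_j)=\big((\delta_{x_1}-\eta)\otimes\dots\otimes(\delta_{x_j}-\eta)\otimes\eta^{\otimes(q-j)}\big)(F).
$$
Each $h_j$ is degenerate. By (a), the sum over $j\ge2$ is $O(1/N)$ in $L^2$. Now apply (b) to $h$.

This step uses only the $L^2$ bounds and the central limit theorem for $h$, so it also proves the abstract Theorem 3.1 of [1].

### Proof of (d)

Let $f_z=z_1f_1+\dots+z_qf_q$, with formal variables $z_k$. Then $T_N(f_1\otimes\dots\otimes f_q)$ is the coefficient of $z_1\cdots z_q$ in
$$
\prod_{i=1}^N\Big(1+\frac{f_z(\xi^i)}{\sqrt N}\Big)=\exp\Phi_N(z),\qquad
\Phi_N(z)=\sum_{l\ge1}\frac{(-1)^{l-1}}l\,N^{1-l/2}\,\eta^N(f_z^l).
$$
It is therefore a fixed polynomial in the finitely many coefficients of $\Phi_N$ of degree at most $q$.

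The coefficients of degree one converge jointly in law by (b). Those of degree two converge in probability to constants, because (b) implies $\eta^N(g)\to\eta(g)$ in probability for every $g$. The others are $O(N^{-1/2})$. So the limit in law is the coefficient of $z_1\cdots z_q$ in
$$
\exp\Big(\sum_kz_kG(f_k)-\tfrac12\eta(f_z^2)\Big),
$$
which is the right side of (1). The same argument treats finitely many kernels at once. ∎

## 5. Proof of Theorem 2

We may assume $N\ge q+2m$, since smaller $N$ are absorbed by the constant. For $k\ge0$, let $b_{r,k}(F)$ be the sum of $w_\alpha(F\otimes1^{\otimes k})$ over the words of length $r$ on $[q+k]$ that cover the spare set $S=\{q+1,\dots,q+k\}$. Then $b_{r,k}=0$ for $k>2r$. For $k<2m$, (5) and (i) give
$$
\mathbb E\big[\Gamma^q(\Gamma-1)^kF(\xi^1,\dots,\xi^q)\big]=\sum_{r<m}N^{-r}b_{r,k}(F)+O(N^{-m}\|F\|).\tag{10}
$$
By (2) and Taylor's formula for $x^{-q}$ at $x=1$,
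$$
1=\sum_{k<2m}\binom{-q}k\,\Gamma^q(\Gamma-1)^k+O\big((\Gamma-1)^{2m}\big),
$$
with a deterministic constant. Multiply by $F(\xi^1,\dots,\xi^q)$ and take expectations. By (10) and (6), the expansion holds uniformly over $\|F\|\le1$, with
$$
p_r=\sum_{k=0}^{2r}\binom{-q}k\,b_{r,k}.
$$

Suppose $F$ is degenerate. By (ii), only words that also cover $[q]$ contribute to $b_{r,k}(F)$, which forces $2r\ge q+k$. Hence $p_r(F)=0$ for $r<q/2$. For $r=q/2$, only $k=0$ and the words listing perfect matchings of $[q]$ remain. By (iii) their sum is $\sum_MW^M(F)$. ∎

**Comparison with the notation of [1].** The auxiliary $n$-particle system of [1] has jump operator $B_s/N$. By Duhamel's formula, its Feynman–Kac measure solves (3). Iteration shows that (3) has a unique bounded solution, so this measure is $\mu_u$. Conditioning on the Poisson number of clock rings gives Theorem 1.3 of [1]. The unnormalized Wick formula there is (5) with $S=[n]$, combined with (iii).

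For two auxiliary particles conditioned on one ring, the ring time $s$ is uniform on $[0,t]$ and the ring acts by $\mathrm{Id}+(B^{12}_s+B^{21}_s)/(2v)$. The measure $W_t$ of [1] is thus $W+2vt\,\eta^{\otimes2}$. It agrees with $W$ on centered functions, so $K$ is the covariance of [1].

## 6. Extension to all degenerate kernels

This section is not needed for Theorems 1 and 2. Let
$$
\Pi F(x)=\big((\delta_{x_1}-\eta)\otimes\dots\otimes(\delta_{x_q}-\eta)\big)(F).
$$
Then $\Pi F$ is degenerate, and $\Pi F=F$ when $F$ is degenerate.

**Theorem 5.** There is a unique linear map $I$ from bounded measurable functions on $E^q$ to square-integrable functionals of $G$ such that:

- $I(f_1\otimes\dots\otimes f_q)$ is the right side of (1), evaluated at the functions $f_k-\eta(f_k)$;
- $I$ sends uniformly bounded, pointwise convergent sequences to $L^2$-convergent sequences, with the corresponding limit.

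For every degenerate $F$, we have $N^{q/2}U_N(F)\Rightarrow I(F)$.

*Proof.* The maps $\Pi$ and $H\mapsto H_\pi$ are given by bounded signed kernels. By (8) and (9), there is therefore a finite signed measure $\rho$ on $E^{2q}$ such that, for every $F$,
$$
\mathbb E\big[\Gamma^{2q}\,T_N(\Pi F)^2\big]\longrightarrow\rho(F\otimes F).
$$
Let $\nu$ be $e^{2qvt}$ times the average of the two $E^q$-marginals of $|\rho|$. From (2) and $2|F(x)F(y)|\le F(x)^2+F(y)^2$ we get
$$
\limsup_{N\to\infty}\mathbb E\,T_N(\Pi F)^2\le\nu(F^2).\tag{11}
$$

For a finite linear combination $F'$ of product functions, define $I(F')$ by linearity. Theorem 1(d) gives $T_N(\Pi F')\Rightarrow I(F')$. Fatou's lemma and (11) then give $\mathbb E\,I(F')^2\le\nu(F'^2)$. In particular, $I(F')$ does not depend on the representation of $F'$.

Such combinations are dense in $L^2(\nu)$, so $I$ extends to a contraction on $L^2(\nu)$. The extension has the stated continuity by dominated convergence, and it is unique by the monotone class theorem.

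Finally, let $\varphi$ be bounded and $1$-Lipschitz. Applying (11) and the contraction property to $F-F'$ gives
$$
\limsup_{N\to\infty}\big|\mathbb E\,\varphi(T_N(\Pi F))-\mathbb E\,\varphi(I(F))\big|\le2\,\|F-F'\|_{L^2(\nu)}.
$$
The right side can be made arbitrarily small. ∎
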